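\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\nv}[1]{\lVert #1\rVert}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}

\title{Tight Bounds for Reconfiguring Undirected Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A path of length $k$ in an undirected graph can move like a train, gaining an edge at either end while losing one at the other. Demaine et al.\ proved that reachability between two such paths is fixed-parameter tractable in $k$, and asked whether the same holds for finding a shortest sequence of moves. We show that it does: a shortest sequence can be found in linear time for every fixed $k$, with a dependence on $k$ that is a tower of exponentials of height $O(k)$. We also show that this dependence is optimal. Unless $\mathsf{FPT}=\mathsf{W[1]}$, any fixed-parameter algorithm needs a tower of height $\Omega(k)$, even to decide reachability.
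\end{abstract}

\section{Introduction}

Picture a train with $k$ cars standing on a simple path in an undirected graph. In one step it may advance by one edge in either direction, as long as it does not run into itself. Given a start path $P$ and a goal path $Q$, the \emph{decision problem} of path reconfiguration asks whether the train can get from $P$ to $Q$. The \emph{optimization problem} asks for a way of doing so in the fewest steps. Both problems were introduced by Demaine, Eppstein, Hesterberg, Jain, Lubiw, Uehara, and Uno~\cite{DemEppHes}, whose main theorem is that the decision problem is fixed-parameter tractable in~$k$.

That theorem leaves two questions. The first, which they pose explicitly, is whether the optimization problem is also fixed-parameter tractable. The second concerns the dependence on $k$. Their algorithm prunes a tree of depth $O(k)$ one level at a time, and each level costs an exponential. One might expect a better method to exist, because for a train that can only move forwards both problems can be solved in time $k^{O(k)}n^{O(1)}$~\cite{GupSaaZeh}.

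We answer both questions. Write $\tow(h)$ for a tower of twos of height $h$, let the graph have $n$ vertices and $m$ edges, and let $d$ be the distance in the graph between the vertex sets of $P$ and $Q$. Our results are as follows.
\begin{enumerate}
\item The optimization problem can be solved in time $\tow(O(k))\cdot(n+m)$ (Theorem~\ref{thm:algorithm}).
\item There is a constant $\varepsilon>0$ such that, unless $\mathsf{FPT}=\mathsf{W[1]}$, the decision problem cannot be solved in time $\tow(\varepsilon k)\cdot n^{O(1)}$ (Theorem~\ref{thm:hardness}). In particular, under this assumption no fixed-parameter algorithm for it has running time $2^{O(k)}n^{O(1)}$, or $k^{O(k)}n^{O(1)}$, or any other elementary dependence on $k$. The same lower bound holds when the parameter is the tree-depth of the graph.
\item Whenever $Q$ can be reached from $P$, it can be reached in $d+\tow(O(k))$ steps. Unconditionally, $\tow(\Omega(k))$ steps may be needed even when $d=0$ (Theorems~\ref{thm:algorithm} and~\ref{thm:long}).
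\end{enumerate}
The upper and lower bounds match up to the constant factor in the height of the tower, which we do not determine.

\subsection{Related work}

Besides their fixed-parameter algorithm, Demaine et al.~\cite{DemEppHes} solve the optimization problem in trees in linear time, and show that the decision problem is $\mathsf{PSPACE}$-complete when $k$ is unbounded. Ito et al.~\cite{ItoIwaKob} extend the hardness result to directed paths. The forward-only problem is a form of the game Snake, and is also $\mathsf{PSPACE}$-complete~\cite{DeBOph}. The $k^{O(k)}n^{O(1)}$ algorithm for it is due to Gupta, Sa'ar, and Zehavi~\cite{GupSaaZeh}. Fluschnik, Kellerhals, and Renken~\cite{FluKelRen} obtain a bound of the same form for a vertex-colored generalization in directed graphs, and prove it tight for that problem under the exponential time hypothesis. Our lower bound shows that the ability to reverse changes the complexity drastically. Reconfiguration in graphs of bounded tree-depth has been studied by Wrochna~\cite{Wro} and by Gima et al.~\cite{GimItoKob}.

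Our algorithm combines several known tools. The pruning argument and the loose paths of Sections~\ref{sec:pruning} and~\ref{sec:loose} are those of Demaine et al.; we redo their arguments in order to count steps. Section~\ref{sec:short} uses the representative families of Monien~\cite{Mon} to evaluate what amounts to an acyclic query with inequalities, a problem known to be fixed-parameter tractable~\cite{PapYan,BagDurGra}. The use of distance layers that are visited only once, in Section~\ref{sec:distant}, follows the work of Bez\'akov\'a et al.~\cite{BezCurDel} on detours.

Non-elementary lower bounds of our type are known for logical model checking, from the work of Frick and Grohe~\cite{FriGro} and later of Lampis~\cite{Lam}. We take from that work the idea of encoding a number below $N$ by a structure with $O(\log^* N)$ levels of nesting. There, two encodings are compared by a formula. Our main task is to make the two ends of a sliding path carry out the comparison, at a cost of only a constant amount of path length per level. As in the $\mathsf{PSPACE}$-hardness proof of~\cite{DemEppHes}, our path passes information by moving a gap around a cycle, but the mechanism that moves the gap is different.

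\section{Preliminaries}

\subsection{Reconfiguration sequences}

All paths are simple. A \emph{$k$-path} is a path with $k\ge1$ edges; its two ends are not distinguished.

\begin{definition}
A \emph{step} deletes one end vertex of a $k$-path and appends a neighbor of the opposite end, so that the result is again a $k$-path. A \emph{reconfiguration sequence} is a sequence of $k$-paths $P_0,\dots,P_\ell$, each obtained from the previous one by a step. We then say that $P_0$ \emph{reaches} $P_\ell$ in $\ell$ steps.
\end{definition}

Every step can be undone, so every sequence has a \emph{time reversal}. If two $k$-paths lie on a common path, we can \emph{slide} one to the other along it. We write $\delta_P(v)$ and $\delta_Q(v)$ for the distances in the graph from a vertex $v$ to the nearest vertex of $P$ and of $Q$, and $d$ for the minimum of $\delta_P$ on $Q$. One step increases the maximum of $\delta_P$ on the current path by at most one, so reaching $Q$ takes at least $d$ steps.

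In the lower bounds it is more convenient to count vertices than edges. We write $\nv{\alpha}$ for the number of vertices of a path $\alpha$. For two paths with the same first vertex, $\alpha\wedge\alpha'$ is their longest common prefix.

\subsection{Towers}

Let $\tow(0)=1$ and $\tow(i+1)=2^{\tow(i)}$, with non-integer arguments rounded down. Let $\log^*N$ be the least $i$ for which $\tow(i)\ge N$. Logarithms are binary.

\section{Shortest sequences}

In this section we solve the optimization problem. We first show that a shortest sequence exceeds the trivial lower bound $d$ by an amount that depends only on $k$. We then show that some shortest sequence consists of a short maneuver near $P$, a single slide, and a short maneuver near $Q$, and that the best sequence of this form can be found in linear time.

\subsection{Graphs without long paths}
\label{sec:pruning}

\begin{lemma}
\label{lem:pruning}
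There is a computable function $F(k)=\tow(O(k))$ with the following property. Let $X$ be a set of at most $3k+3$ vertices of a graph $G$, containing the $k$-paths $P$ and $Q$, such that $G-X$ has no $2k$-path. If $P$ reaches $Q$, then it does so in at most $F(k)$ steps.
\end{lemma}

\begin{proof}
Take a depth-first search forest of $G-X$. Its root-to-leaf paths have at most $2k$ vertices, and every edge of $G-X$ joins a vertex to one of its ancestors. Label each vertex by its set of neighbors in $X$ and by the set of depths of its adjacent ancestors. There are at most $2^{5k+3}$ labels. Call two subtrees \emph{twins} if they are isomorphic as labeled rooted trees and their roots are siblings (or are both roots of the forest). Exchanging two twins, and fixing all other vertices, is an automorphism of $G$.

Suppose that $Y_0,\dots,Y_{k+2}$ are mutual twins. We claim that $P$ still reaches $Q$ after $Y_0$ is deleted. Given a sequence $P=P_0,\dots,P_\ell=Q$, we choose automorphisms $\gamma_t$ such that $\gamma_t(P_t)$ avoids $Y_0$, starting from the identity $\gamma_0$. If $\gamma_t(P_{t+1})$ avoids $Y_0$, let $\gamma_{t+1}=\gamma_t$. Otherwise, the $k+1$ vertices of $\gamma_t(P_t)$ miss some $Y_i$ with $i\ge1$, and we let $\gamma_{t+1}$ be $\gamma_t$ followed by the exchange of $Y_0$ and $Y_i$. In both cases $\gamma_{t+1}(P_t)=\gamma_t(P_t)$, so the paths $\gamma_t(P_t)$ form a reconfiguration sequence. It leads from $P$ to $Q$ because every $\gamma_t$ fixes $X$.

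Repeat such deletions until no $k+3$ mutual twins remain. The number of isomorphism types of subtrees of height at most $i$ is then at most $\tau_i$, where
\[
\tau_0=2^{5k+3},\qquad \tau_{i+1}=2^{5k+3}(k+3)^{\tau_i}\le 2^{\tau_i^2}.
\]
Thus $\tau_{2k}=\tow(O(k))$. The number of roots, and the number of children of each vertex, is at most $(k+2)\tau_{2k}$. So the remaining graph has $\tow(O(k))$ vertices and $\tow(O(k))$ distinct $k$-paths, and a shortest sequence in it repeats none of them.
\qed
\end{proof}

\subsection{Loose paths}
\label{sec:loose}

Following~\cite{DemEppHes}, we call a $2k$-path \emph{loose} if it shares no vertex with $P$ or $Q$.

\begin{lemma}
\label{lem:loose}
Let $R$ be a loose path. If $P$ reaches a path that meets $R$ in $t$ steps, then $P$ reaches every $k$-path contained in $R$ in at most $t+2k$ steps.
\end{lemma}

\begin{proof}
The first path of the sequence that meets $R$ does so only in one of its ends. From this vertex, $R$ continues for at least $k$ edges in some direction, so $k$ steps bring the whole path onto $R$. At most $k$ further steps slide it to any other place on $R$.
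\qed
\end{proof}

\begin{lemma}
\label{lem:excess}
Let $b=4(F(k)+1)+8k$. If $P$ reaches $Q$, then it does so in at most $d+b$ steps.
\end{lemma}

\begin{proof}
Let $P_0,\dots,P_\ell$ be a shortest sequence from $P$ to $Q$, and let $G_t$ be the subgraph induced by the vertices of $Q,P_0,\dots,P_t$. If $G_t$ contains no loose path, then $t\le F(k)$. This follows from Lemma~\ref{lem:pruning}, applied in $G_t$ to $P$ and $P_t$ with $X=V(P)\cup V(Q)\cup V(P_t)$. So we are done if $G_\ell$ contains no loose path.

Otherwise put $f=F(k)+1$, and let $t$ be least such that $G_t$ contains a loose path $R$. Then $t\le f$, and $R$ contains the vertex appended in step $t$. By time reversal, there is also a loose path $R'$ that $Q$ can be made to meet within $f$ steps. The distance $d'$ between $R$ and $R'$ is at most $d+2f+2k$.

By Lemma~\ref{lem:loose}, $P$ reaches every $k$-path in $R$ within $f+2k$ steps. Let $v\in R$ be the first vertex of a shortest path from $R$ to $R'$, possibly of length zero. Choose a $k$-path in $R$ that ends at $v$, and slide from there along the shortest path. This makes $P$ meet $R'$ within $f+2k+d'$ steps. By Lemma~\ref{lem:loose} again, a fixed $k$-path in $R'$ is reached from $P$ within $f+4k+d'$ steps and from $Q$ within $f+2k$ steps. The total is at most $d+4f+8k$.
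\qed
\end{proof}

\subsection{Short sequences}
\label{sec:short}

A sequence $P_0,\dots,P_\ell$ can be unrolled into a tree $T$, its \emph{history tree}, together with a map $\varphi$ from the nodes of $T$ to the vertices of $G$. Begin with a copy $T_0$ of $P_0$. In step $t$, create a new node for the appended vertex, attach it to the corresponding end of $T_{t-1}$, and let $T_t$ be the $k$-path obtained from $T_{t-1}$ by moving onto this node. The tree has $k+1+\ell$ nodes, and $\varphi$ takes edges to edges and takes each $T_t$ bijectively to $P_t$. The time-reversed sequence has the same history tree.

The tree and its subpaths $T_t$ depend only on which end is extended in each step, so they have at most $2^\ell$ possible \emph{shapes}. Say that two distinct nodes \emph{conflict} if some $T_t$ contains both. For a given shape, every map that takes edges to edges and gives different values to conflicting nodes describes a reconfiguration sequence.

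\begin{lemma}
\label{lem:short}
Given an integer $B$ and a vertex set $Z$, each of the following can be done in time $2^{(k+B)^{O(1)}}(n+m)$.
\begin{enumerate}
\item Find a shortest sequence from $P$ to $Q$, if there is one with at most $B$ steps.
\item For all vertices $v$ simultaneously, find a shortest sequence from $P$ to a path that ends at $v$ and has all its other vertices in $Z$, if there is one with at most $B$ steps.
\end{enumerate}
\end{lemma}

\begin{proof}
Try all shapes with $\ell\le B$, and both ends of $T_\ell$ as the root of $T$. The conditions on the first and last path restrict each node to a list of allowed vertices. Call a map on a subtree \emph{proper} if it respects the lists, takes edges to edges, and gives different values to conflicting nodes. It suffices to find, for each vertex $v$, a proper map on $T$ that takes the root to $v$, if one exists. Let $q$ be the number of nodes.

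Let $\Phi$ be a family of maps on a subtree $S$, and let $\psi$ assign vertices to the nodes outside $S$. A member of $\Phi$ is \emph{compatible} with $\psi$ if it avoids the set $Y_\psi$ of at most $q^2$ pairs $(x,\psi(x'))$, where $x\in S$ conflicts with $x'\notin S$. Here a map is regarded as a set of (node, vertex) pairs. A subfamily \emph{represents} $\Phi$ if it has a member compatible with $\psi$ whenever $\Phi$ does.

We can find a representing subfamily of size at most $s=q^{q^2+1}$ in time $s\,q^{O(1)}|\Phi|$, as follows. Start with $Y=\emptyset$. If some member $\varphi$ of $\Phi$ avoids $Y$, keep one such member, and if also $|Y|<q^2$, recurse on $Y\cup\{(x,\varphi(x))\}$ for every $x\in S$. To see that this works, suppose that some member of $\Phi$ avoids $Y_\psi$. A call with $Y\subseteq Y_\psi$ keeps a member, and either this member avoids $Y_\psi$ or the call has a child with a larger subset of $Y_\psi$.

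We now work upwards in $T$. For each node $x$ and vertex $v$, we compute a family $\Phi(x,v)$ of size at most $s$ that represents the proper maps on the subtree of $x$ that take $x$ to $v$. For each child $x'$ of $x$, form the union of the families $\Phi(x',v')$ over all neighbors $v'$ of $v$, and reduce it to a representing subfamily. Then combine one map from each child with $x\mapsto v$ in all possible ways, discard the improper results, and reduce again. This is correct because, in a proper map compatible with $\psi$, we can replace the part below each child in turn by a stored map that is compatible with the current values of all other nodes. The time for $(x,v)$ is $2^{q^{O(1)}}(1+\deg v)$.
\qed
\end{proof}

\subsection{Distant paths}
\label{sec:distant}

Let $b$ be as in Lemma~\ref{lem:excess}, and suppose that $d>4b+2$.

\begin{definition}
For $1\le i,j\le b+1$, an \emph{$(i,j)$-direct} sequence from $P$ to $Q$ has three parts.
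\begin{itemize}
\item In at most $2b+1$ steps, it takes $P$ to a path $P'$ that has an end $v$ with $\delta_P(v)=i$, and has $\delta_P<i$ at its other vertices.
\item It slides $P'$ to a path $Q'$ along a path from $v$ to $w$, whose interior vertices have $\delta_P>i$ and $\delta_Q>j$. Here $w$ is an end of $Q'$ with $\delta_Q(w)=j$, and $\delta_Q<j$ at the other vertices of $Q'$.
\item In at most $2b+1$ steps, it takes $Q'$ to $Q$.
\end{itemize}
\end{definition}

Because $i+j<d$, any $P'$, $Q'$ and $v$--$w$ path with these properties together form a simple path. So the slide is always possible. It takes $\lambda+k$ steps, where $\lambda$ is the length of the $v$--$w$ path.

\begin{lemma}
\label{lem:direct}
If $d>4b+2$ and $P$ reaches $Q$, then some shortest sequence is $(i,j)$-direct for some $i$ and $j$.
\end{lemma}

\begin{proof}
Take a shortest sequence. It has $\ell\le d+b$ steps. Extend $\delta_P$ and $\delta_Q$ to its history tree through $\varphi$; they change by at most one along each edge. Each of the values $1,\dots,d$ of $\delta_P$ occurs among the $\ell$ nodes outside $T_0$. Hence some value $i$ with $1\le i\le b+1$ occurs at exactly one node $x$.

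Let $x$ be created in step $t$. The earlier nodes form a subtree that contains $T_0$ and omits the value $i$, so they all have $\delta_P<i$. Nodes with the values $i+1,\dots,d$ are created later, so $t+d-i\le\ell$, and therefore $t\le2b+1$. Thus the first $t$ steps are a valid first part. By time reversal, there are a value $j\le b+1$, a unique node $y$ with $\delta_Q(y)=j$, and a time $t'\ge\ell-2b-1$, such that $y$ is an end of $T_{t'}$ and the steps after time $t'$ are a valid third part. Since $\ell\ge d>4b+2$, we have $t<t'$.

Consider the path from $x$ to $y$ in the tree, and let $\lambda$ be its length. We have $\delta_P(y)\ge d-j>i$, and $x$ is the only node with $\delta_P=i$. So all nodes of this path after $x$ have $\delta_P>i$. Symmetrically, all its nodes before $y$ have $\delta_Q>j$. Its image in $G$ therefore contains a path of length at most $\lambda$ that is valid for the second part.

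The $k$ nodes of $T_{t'}$ other than $y$ have $\delta_Q<j$, so they are off the tree path and have $\delta_P>i$. These $k$ nodes, and the $\lambda$ nodes of the tree path after $x$, are all created after step $t$. They are all created by step $t'$, because the nodes existing at that time form a subtree containing $x$ and $T_{t'}$. So $t'-t\ge\lambda+k$, and replacing these steps by the slide does not lengthen the sequence.
\qed
\end{proof}

\subsection{Fixed-parameter tractability}

\begin{theorem}
\label{thm:algorithm}
The path reconfiguration optimization problem for paths of length $k$ can be solved in time $\tow(O(k))\cdot(n+m)$. If a reconfiguration sequence exists, the shortest one has at most $d+\tow(O(k))$ steps.
\end{theorem}

\begin{proof}
The bound on the number of steps is Lemma~\ref{lem:excess}. For the algorithm, compute $\delta_P$, $\delta_Q$ and $d$ by breadth-first search; there is no solution if $d=\infty$. If $d\le4b+2$, apply the first part of Lemma~\ref{lem:short} with $B=5b+2$.

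Otherwise, consider each pair $(i,j)$. The second part of Lemma~\ref{lem:short} gives the shortest first part of an $(i,j)$-direct sequence for every $v$, and the shortest third part for every $w$. Run one breadth-first search through the vertices with $\delta_P>i$ and $\delta_Q>j$, starting it from each $v$ with a delay equal to the length of the first part for $v$. This finds the best choice of $v$ and of the middle path for every $w$, and hence the shortest $(i,j)$-direct sequence. By Lemma~\ref{lem:direct}, the best of these sequences is optimal, and there is no solution if none is found. The total time is $2^{b^{O(1)}}(n+m)$, which is $\tow(O(k))\cdot(n+m)$.
\qed
\end{proof}

\section{Seesaw puzzles}

Our lower bounds go through an intermediate problem. It abstracts the following feature of a sliding path whose middle stays in place: the farther one end can be pushed out, the farther the other end is pulled in, and the more of that end can be rerouted. In this section we prove lower bounds for the intermediate problem, and in the next we simulate it by path reconfiguration.

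\subsection{The puzzle}

\begin{definition}
A \emph{seesaw puzzle} with $\sigma$ colors has two disjoint graphs, the left and right \emph{boards}. Each board has a root and a set of vertices called \emph{ports}, and each port has a color. The puzzle also has a set of \emph{forbidden} ordered pairs of colors and an integer threshold $M$. A \emph{route} is a path in a board from the root to a port, and its color is the color of that port. We require every route to have fewer than $M$ vertices.

A \emph{state} is a pair $(\alpha,\beta)$ of a left and a right route whose pair of colors is not forbidden. A \emph{left move} changes it to a state $(\alpha',\beta)$ such that
\[
\nv{\alpha\wedge\alpha'}+\nv{\beta}\ge M,
\]
and right moves are symmetric. The puzzle is \emph{solvable} if moves lead from a given start state to a given goal state. Its \emph{width} is the larger of $M$ and the maximum number of vertices on a path in a board.
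\end{definition}

Moves are reversible. For fixed $\beta$, the displayed condition says that $\alpha$ and $\alpha'$ agree in their first $M-\nv{\beta}$ vertices, so it is transitive.

\subsection{Blocks}

We begin with boards that are trees of a special form. Let $M=2\Delta$ for an integer $\Delta$. For $j\ge0$, a vertex has \emph{height} $j$ if the path to it from the root has $\Delta-j$ vertices. Below each vertex of height zero hangs a path of $\pi$ further vertices, for some $1\le\pi<\Delta$. This path ends in a port, and we call $\pi$ the \emph{power} of the port. There are no other ports. A route is now determined by its port and has $\Delta+\pi$ vertices. So the rule for moves becomes:
\begin{quote}
One side may change its port, subject to the colors, exactly when the old and new ports have a common ancestor whose height is at most the power of the other side's port.
\end{quote}

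\begin{definition}
A \emph{$0$-block} is a vertex of height zero together with the path below it. Its port is its \emph{handle}. A \emph{$(j+1)$-block} is a subtree rooted at height $j+1$, whose children are $j$-blocks. One child is \emph{principal}, and its handle is the handle of the whole block. The handles of the other children have power $j+1$.
\end{definition}

The power of the handle of a $j$-block is fixed by the context, but it is always greater than $j$. The other ports of the block have power at most $j$. Consequently, one side can leave its current $j$-block only while the other side is using the handle of a $j$-block.

\begin{definition}
A left $j$-block $A$ and a right $j$-block $B$ are \emph{linked} if there is a sequence of zero or more moves, with the two ports staying in $A$ and $B$ throughout, from a state that uses the handle of $A$ to a state that uses the handle of $B$.

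A \emph{chain} is a sequence $O_0,\dots,O_\ell$ of $j$-blocks, alternating between the two sides, such that consecutive blocks are linked and, for $0<i<\ell$, the blocks $O_{i-1}$ and $O_{i+1}$ lie in a common subtree whose root has height at most the power of the handle of $O_i$.
\end{definition}

Whether two $j$-blocks are linked does not depend on the powers of their handles, since any power of at least $j$ permits all changes of port within a $j$-block.

\begin{lemma}
\label{lem:chain}
Suppose that both boards consist of $j$-blocks and their ancestors, and let $O$ and $O'$ be distinct $j$-blocks. Some state using the handle of $O$ can be moved to some state using the handle of $O'$ if and only if there is a chain $O=O_0,\dots,O_\ell=O'$. If $t$ moves suffice, there is such a chain with $\ell\le t+1$.
\end{lemma}

\begin{proof}
Suppose that a chain is given. The link between $O_{i-1}$ and $O_i$ ends in a state that uses the handle of $O_i$ and a port of $O_{i-1}$. The link between $O_i$ and $O_{i+1}$ begins in a state that uses the same handle and a port of $O_{i+1}$. By the definition of a chain, these two states are at most one move apart. So the links can be concatenated.

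Conversely, suppose that a sequence of moves is given. At each time we designate one of the two current blocks as the \emph{owner}, starting with $O$. Just before one side changes its block, the current block of the other side becomes the owner, if it is not the owner already. At that moment its handle is in use. It follows by induction that the current state can always be obtained, by moves within the two current blocks, from a state that uses the owner's handle. So each new owner is linked to the previous one. For the same reason, $O'$ is either the final owner or linked to it; in the second case we make $O'$ the owner at the end.

While $O_i$ is the owner, the other side changes its block only by moves made with the handle of $O_i$. These moves take it from the previous owner to the next owner. So the successive owners form a chain. There is at most one change of owner per move, and one more at the end.
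\qed
\end{proof}

\subsection{Comparing labels}

We next construct blocks whose links test equality between labels from a large set, using few levels and a constant number of colors.

Given $N$, repeatedly apply the map $x\mapsto4\lceil\log x\rceil+2$ until the value is at most $22$. Call the resulting values $N=N_h,N_{h-1},\dots,N_0$. The map strictly decreases every integer above $22$, and for large $x$ two applications give a value below $\log x$. Hence $h=O(\log^*N)$. For each $j$ we use a set of $N_j$ \emph{labels of level $j$}.

\begin{lemma}
\label{lem:labels}
For all labels $x,y,z$ of level $j\le h$, there are a left $j$-block $A_j(x)$ and a right $j$-block $B_j(y,z)$ such that $A_j(x)$ and $B_j(y,z)$ are linked if and only if $x\in\{y,z\}$. The blocks use at most $22^2$ colors, have $N^{o(1)}$ ports each, and can be constructed in time polynomial in $N$ and $\Delta$.
\end{lemma}

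\begin{proof}
Give the port of $A_0(x)$ the color $x$ and the port of $B_0(y,z)$ the color $(y,z)$. Forbid this pair of colors unless $x\in\{y,z\}$. This settles the case $j=0$.

For $j>0$, let $\lambda=\lceil\log N_j\rceil$, and write each label $x$ of level $j$ as a different bit string $x_1\dots x_\lambda$. Name the $4\lambda+2$ labels of level $j-1$ as $\first$, $\last$, and the triples in $\{1,2\}\times\{1,\dots,\lambda\}\times\{0,1\}$. For $\tau\in\{1,2\}$, define the sequence
\[
S_\tau(x)=\bigl(\first,\ (\tau,1,x_1),\ \dots,\ (\tau,\lambda,x_\lambda),\ \last\bigr).
\]
The children of $A_j(x)$ are the blocks $A_{j-1}(a)$ for the labels $a$ that occur in $S_1(x)$ or $S_2(x)$. The principal child is $A_{j-1}(\first)$. The children of $B_j(y,z)$ are the blocks $B_{j-1}(a,a')$ for the consecutive pairs $a,a'$ in $S_1(y)$ and in $S_2(z)$, together with the principal child $B_{j-1}(\last,\last)$.

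Apply Lemma~\ref{lem:chain} to the children of these two blocks. Their handles have power at least $j$, so the subtree condition on chains holds automatically. Thus $A_j(x)$ and $B_j(y,z)$ are linked exactly when a sequence of links connects their principal children. View $S_1(y)$ and $S_2(z)$ as two internally disjoint paths from $\first$ to $\last$. By induction, such a sequence of links exists exactly when one can walk from $\first$ to $\last$ along these paths, visiting only labels that occur in $S_1(x)$ or $S_2(x)$. This is possible exactly when $x=y$ or $x=z$.

Each block has $O(\log N)$ children, so there are $(\log N)^{O(\log^*N)}=N^{o(1)}$ ports.
\qed
\end{proof}

\subsection{Independent sets}

Let $H$ be a graph with vertex set $V$ and edges $e_1,\dots,e_\mu$, where $\mu\ge1$, and let $1\le c\le|V|$. We build a puzzle that is solvable exactly when $H$ has an independent set of size $c$. The left route will occupy $c$ blocks, which stand for the chosen vertices. The remaining moves will check, one edge at a time, that each edge has an endpoint whose block is still available.

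The labels of level $h$ are the vertices of $H$ and new labels $p_0,\dots,p_\mu$, so $N=|V|+\mu+1$. We omit the subscript $h$ from the blocks of Lemma~\ref{lem:labels}. Put $\Delta=2c+2+h$ and $M=2\Delta$.
\begin{itemize}
\item The left board has \emph{hubs} $u_0,\dots,u_c$, and $u_0$ is its root. For each $y\in V$ it has a block $A(y)$, whose root is adjacent to all hubs and whose handle has power $h+1$. For each $t$ it has a block $A(p_t)$, whose root is adjacent to $u_c$ but no other hub and whose handle has power $h+2$.
\item The right board is a tree. It begins with a path of $2c$ vertices, whose last vertex has height $h+2$ and has children $g_0,\dots,g_{\mu+1}$. For $1\le t\le\mu$, the children of $g_t$ are the four blocks $B(p_{t-1},y)$ and $B(p_t,y)$ with $y\in e_t$. Their handles have power $h+1$.
\item The only child of $g_0$ is $B(p_0,p_0)$, and the only child of $g_{\mu+1}$ is $B(p_\mu,p_\mu)$. Their handles, the \emph{start handle} and the \emph{goal handle}, have power $\Delta-1$.
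\end{itemize}
The start and goal states use the start and goal handles, each with an arbitrary left route of an allowed color. Such routes exist because $A(p_0)$ is linked to $B(p_0,p_0)$ and $A(p_\mu)$ is linked to $B(p_\mu,p_\mu)$.

The left board is not a tree; there, the power of a port still means the number of vertices in the path hanging at the bottom of its $0$-block. A left route alternates between hubs and roots of blocks, and then descends inside one block. If its port has power $\pi$, it has at most $\Delta+\pi$ vertices, with equality only if it visits all the hubs.

Define a \emph{selection} to be a path of $2c+1$ vertices from $u_0$ to $u_c$ through all the hubs. It passes through the roots of the blocks $A(y)$ for a set $X\subseteq V$ of size $c$. The routes that extend a fixed selection form a tree board of the kind considered above. In this tree $u_c$ has height $h+1$, and its children are the blocks $A(p_t)$ and the blocks $A(y)$ with $y\notin X$.

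\begin{lemma}
\label{lem:independent}
This puzzle has size polynomial in $N$ and width $O(c+\log^*N)$. It is solvable if and only if $H$ has an independent set of size $c$, and every solution has at least $\mu$ moves.
\end{lemma}

\begin{proof}
All routes have fewer than $2\Delta$ vertices. A path in the left board visits at most $c+1$ hubs and $c+2$ roots of blocks, and can descend into a block only at its two ends. So in both boards every path has at most $4\Delta$ vertices. This bounds the width, and Lemma~\ref{lem:labels} bounds the size.

Suppose that $X$ is an independent set of size $c$. Fix a selection for $X$, and choose $y_t\in e_t\setminus X$ for each $t$. Then
\[
B(p_0,p_0),\ A(p_0),\ B(p_0,y_1),\ A(y_1),\ B(p_1,y_1),\ A(p_1),\ \dots,\ A(p_\mu),\ B(p_\mu,p_\mu)
\]
is a chain. By Lemma~\ref{lem:chain}, some state using the start handle can be moved to some state using the goal handle. The routes to these two handles have $M-1$ vertices, so they permit an arbitrary change of the left route to one of an allowed color. Hence the puzzle is solvable.

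Conversely, take a solution. Consider the part of it that ends with the first use of the goal handle and begins with the last use of the start handle before that. Whenever a left move is made in this part, the right port has power at most $h+1$. So the first $\Delta-h-1=2c+1$ vertices of the left route never change. At some time the right port leaves the subtree of $g_0$, and this requires a left route with at least $M-2c=\Delta+h+2$ vertices. Such a route visits all hubs and ends in a block $A(p_t)$, so it begins with a selection. Hence one selection, with a set $X$ of size $c$, is in use throughout.

Lemma~\ref{lem:chain} now gives a chain from $B(p_0,p_0)$ to $B(p_\mu,p_\mu)$ whose left blocks do not include $A(y)$ for any $y\in X$. Each right block has exactly one $p_t$ among its labels; call $t$ its \emph{index}. Two right blocks separated in the chain by $A(p_t)$ both have index $t$. Two right blocks separated by $A(y)$ both have the label $y$, and they are children of the same $g_t$ because the handle of $A(y)$ has power $h+1$. In that case $y\in e_t\setminus X$, and both indices lie in $\{t-1,t\}$.

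The index goes from $0$ to $\mu$ along the chain, so for each $t$ it changes from $t-1$ to $t$ somewhere. Therefore every edge has an endpoint outside $X$, and $X$ is independent. The chain has $\ell\ge2\mu$ links, so the solution has at least $2\mu-1\ge\mu$ moves.
\qed
\end{proof}

\section{Hardness}

We now simulate a seesaw puzzle of width $D$ by a path of length $O(D)$. The number of colors $\sigma\ge2$ is a constant throughout, and the hidden constants depend on it.

The middle of the path will hold the two routes. Its ends will normally lie on long dead-end paths, and by changing these in turn it can creep from one board to the other, passing a test for each forbidden pair of colors on the way. The difficulty is that many ports must be joined to the same vertex. A path that leaves a board through such a vertex can go back in through another port, and so become longer than its route should allow. We will place a ring of long arcs after each board, so that any such excursion is a net loss.

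\subsection{Gadgets}

A \emph{track} of length $\lambda$ is a path of $\lambda$ edges whose interior vertices have no other neighbors. Identify the colors with the integers modulo $\sigma$, and set
\[
W=4\sigma D,\qquad \omega=(\sigma+1)W+\sigma+2-M,\qquad r=3+3\cdot(\text{number of forbidden pairs}).
\]
Note that $\omega\ge W>2D$. We form a graph $G_0$ from the two boards by adding the following parts (Figure~\ref{fig:gadgets}).
\begin{itemize}
\item The \emph{root edge} joins the roots of the two boards.
\item The \emph{spine} has vertices $v_0,\dots,v_r$, with consecutive ones joined by tracks of length $\omega$.
\item The left \emph{ring} is a cycle. For each color $a$ it has an edge $s_ax_a$ and a track of length $W$, called an \emph{arc}, from $s_a$ to $x_{a+1}$. Every left port of color $a$ is adjacent to $s_a$.
\item Each $x_a$ is adjacent to a new vertex $z_a$, called a \emph{flag}. All these flags are adjacent to a new vertex $w$, and a track of length $W$ joins $w$ to $v_0$.
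\item The right board has its own ring, flags $z'_a$, and vertex $w'$, built in the same way, with the track from $w'$ leading to $v_r$.
\item The vertices $v_3,v_6,\dots,v_{r-3}$ are \emph{gates}, one for each forbidden pair. The gate for $(a,a')$ is joined to the flags $z_a$ and $z'_{a'}$ by two tracks of length $\omega$.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.92,
  dot/.style={circle,fill,inner sep=1.4pt},
  trk/.style={line width=1.4pt},
  sid/.style={dashed}]
\draw[fill=black!8] (0,0) -- (1.8,1.5) -- (1.8,-1.5) -- cycle;
\node at (1.15,0) {board};
\node[dot,label=left:{root}] at (0,0) {};
\foreach \a/\y in {1/1.3,2/0,3/-1.3}{
  \node[dot,label=above:{$s_{\a}$}] (s\a) at (2.6,\y) {};
  \node[dot,label=above:{$x_{\a}$}] (x\a) at (4.5,\y) {};
  \node[dot,label=above:{$z_{\a}$}] (z\a) at (5.5,\y) {};
  \draw (1.8,\y) -- (s\a) -- (x\a) -- (z\a);
  \draw[sid] (z\a) -- ++(0,-0.7);
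}
\draw[trk] (s1) -- (x2) (s2) -- (x3) (s3) -- (x1);
\node[dot,label=above:{$w$}] (w) at (6.7,0) {};
\draw (z1) -- (w) (z2) -- (w) (z3) -- (w);
\foreach \i in {0,...,5}{
  \node[dot,label=above:{$v_{\i}$}] (v\i) at ({7.9+1.2*\i},0) {};
}
\draw[trk] (w) -- (v0) -- (v1) -- (v2) -- (v3) -- (v4) -- (v5) -- (14.6,0);
\node at (15,0) {$\cdots$};
\foreach \i in {0,1,2,4,5}{\draw[sid] (v\i) -- ++(0,-0.7);}
\draw[trk] (v3) .. controls (11.3,-1.7) and (8.5,-1.7) .. (z3);
\draw[trk] (v3) .. controls (11.7,-1.5) and (13,-1.5) .. (14.6,-1.5);
\node at (15,-1.5) {$\cdots$};
\end{tikzpicture}
\caption{The left part of the construction, for three colors. Thin lines are edges, heavy lines are tracks, and dashed lines are sidings. The gate $v_3$ belongs to a forbidden pair whose left color is $3$. The root edge is not shown.}
\label{fig:gadgets}
\end{figure}

Only $O(D)$ vertices of $G_0$ lie outside the boards. A path in $G_0$ has at most $2\sigma+1$ maximal pieces inside the boards, each with at most $2D$ vertices. So we can compute a bound $\Lambda=O(D)$ on the number of vertices of any path in $G_0$.

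Choose any integer $\Pi\ge\Lambda+\omega$. We obtain $G$ from $G_0$ by attaching pendant paths of new vertices, called \emph{sidings}. Each $v_i$ that is not a gate gets a siding of $\Pi$ vertices, and each flag gets a siding of $\Pi-\omega$ vertices. The length $k$ of the moving path is given by
\begin{equation}
\label{eq:k}
k+1=2M+r\omega+\Pi.
\end{equation}
By the choice of $\Pi$, we can make $k$ equal to any integer above a bound that is $O(D)$. We have $k+1\ge\Lambda+2$, and no path of $G$ has more than $\Lambda+2\Pi\le3k$ vertices.

\subsection{Rays}

We first replace single steps by larger moves between sidings.

\begin{definition}
A left \emph{ray} is a path that starts at the left root, avoids the right root, and ends at the far end of a siding. Right rays are symmetric. A \emph{position} is a pair $(L,R)$ of disjoint left and right rays with $\nv{L}+\nv{R}\ge k+1$. A \emph{left shift} changes it to a position $(L',R)$ such that $\nv{L\wedge L'}+\nv{R}\ge k+1$, and right shifts are symmetric.

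A $k$-path is \emph{parked} if it contains the root edge and both of its ends lie in sidings.
\end{definition}

Extending both ends of a parked path along their sidings gives a position. Every position arises in this way, because $k+1\ge\Lambda+2$. Parked paths with the same position can be slid to each other.

\begin{lemma}
\label{lem:rays}
Let $P$ and $Q$ be parked. Suppose that, in every position obtainable by shifts from that of $P$, both rays have at most $k$ vertices. Then $P$ reaches $Q$ if and only if shifts lead from the position of $P$ to that of $Q$. If $P$ reaches $Q$ in $t$ steps, then $t$ shifts suffice.
\end{lemma}

\begin{proof}
To carry out a left shift from $(L,R)$ to $(L',R)$, slide the path until it contains all of $R$. Its other $k+1-\nv{R}\ge1$ vertices form a common prefix of $L$ and $L'$. So it can now slide along $L'\cup R$ to a parked path with the new position. Right shifts are symmetric.

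For the converse, follow a reconfiguration sequence from a parked path whose position $(L,R)$ is obtainable by shifts. The root edge divides the path into a left and a right \emph{arm}. After one step, either the path is parked with the same position, or exactly one of its ends has left its siding. Say that this is the left end.

As long as the left end is outside the sidings, the path has at most $\Lambda$ vertices in $G_0$. So it has at least two vertices in the siding of $R$, and its right end is still in that siding after the next step. Thus, up to and including the next parked path, the right arm is a prefix of $R$. During this time the left arm has at least $k+1-\nv{R}\ge1$ vertices, so the root edge and the first $k+1-\nv{R}$ vertices of the left arm stay in place. The position of the next parked path is therefore obtained from $(L,R)$ by a left shift. The lemma follows by induction.
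\qed
\end{proof}

\subsection{Valid positions}

A left ray is \emph{valid} if it has the following form. It follows a route $\alpha$, of some color $a$, and continues to $s_a$. It goes once around the ring, beginning with the arc at $s_a$ and finishing at $x_a$. It passes through $z_a$, $w$ and $v_0$, and follows the spine to a vertex $v_i$. If $v_i$ is not a gate, it ends with the siding of $v_i$. If $v_i$ is a gate, it ends with one of the two tracks from $v_i$ to a flag, followed by the siding of that flag. We call $i$ the \emph{exit} of the ray. Valid right rays are symmetric, and follow the spine downwards from $v_r$.

A ring has $\sigma(W+1)$ vertices, and $\sigma(W+1)+2+W=M+\omega$. So on a valid left ray with route $\alpha$, and on a valid right ray with route $\beta$, a spine vertex $v_i$ that the ray visits is vertex number
\begin{equation}
\label{eq:number}
\nv{\alpha}+M+(i+1)\omega,\qquad\text{respectively}\qquad \nv{\beta}+M+(r-i+1)\omega.
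\end{equation}
Exactly $\Pi$ vertices follow the spine vertex at which a valid ray exits.

A \emph{valid position} is a pair of disjoint valid rays whose left exit $i$ and right exit $j$ satisfy $j-i\in\{1,2\}$. We do not require the colors of the two routes to be an allowed pair. By~\eqref{eq:k} and~\eqref{eq:number}, such a pair is indeed a position, and both rays have at most $k$ vertices because routes have fewer than $M$. The number of initial vertices of the left ray that a left shift must keep is
\begin{equation}
\label{eq:keep}
k+1-\nv{R}=M-\nv{\beta}+(j-1)\omega.
\end{equation}
In the next two lemmas, $(L,R)$ is a valid position with routes $\alpha,\beta$ and exits $i,j$. Both lemmas have mirror images for right shifts, in which the cases $j\ge2$ and $j=1$ become $i\le r-2$ and $i=r-1$.

\begin{lemma}
\label{lem:creep}
If $j\ge2$, then the left shifts from $(L,R)$ lead exactly to the valid positions $(L',R)$ in which $L'$ has route $\alpha$.
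\end{lemma}

\begin{proof}
By~\eqref{eq:number} and~\eqref{eq:keep}, the last vertex that must be kept lies $\nv{\alpha}+\nv{\beta}$ places before $v_{j-2}$ on $L$. This number is positive and less than $W$, so the vertex is interior to the track by which $L$ arrives at $v_{j-2}$. Hence the possible rays $L'$ are those that are disjoint from $R$ and agree with $L$ as far as $v_{j-2}$. These include all the rays in the statement.

We check that there are no others. The common prefix and $R$ together occupy both rings, $w$, $w'$, and every $v_t$ except $v_{j-1}$. So $L'$ leaves the spine at $v_{j-2}$ or $v_{j-1}$, either into a siding or along a track from a gate to a flag. At most one of these two vertices is a gate, so in the second case all other gates are occupied. From the flag, then, the only way to complete a ray is along its siding. So $L'$ is valid.
\qed
\end{proof}

\subsection{Deviations from validity}

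When $j=1$, the left ray can be pulled back into its board and may come out in an unintended way. We show that it is then too short to let the right ray change.

\begin{lemma}
\label{lem:deviate}
Let $j=1$. The left shifts from $(L,R)$ to other valid positions are exactly those that replace $\alpha$ by a different route $\alpha'$ with $\nv{\alpha\wedge\alpha'}+\nv{\beta}\ge M$, keeping the exit $0$. If a left shift leads to a position $(L',R)$ that is not valid, then $\nv{L'}\le k$ and no right shift from $(L',R)$ changes $R$.
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eq:keep}, since two valid rays with different routes $\alpha$ and $\alpha'$ have longest common prefix $\alpha\wedge\alpha'$.

For the second, note that $R$ occupies $v_1$ and all the gates. So $L'$ ends in the siding of $v_0$ or of a left flag. Before that siding it can use only the left board, the left ring, the left flags, and the track from $w$ to $v_0$. It has at most $\sigma+1$ maximal pieces in the board, with at most $(\sigma+1)D$ vertices in total.

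Suppose first that $L'$ ends in the siding of a flag. It cannot enter the track from $w$ to $v_0$, as it could not return. Counting the board, the ring, the flags, $w$, and the siding, we get
\[
\nv{L'}\le(\sigma+1)D+\sigma(W+1)+\sigma+1+\Pi-\omega<M+\Pi-D,
\]
where we used $\sigma(W+1)=M+\omega-W-2$ and $W=4\sigma D$. A right shift must then keep more than $M+r\omega+D$ vertices of $R$. By~\eqref{eq:number}, these include $v_1$ and the first vertex of its siding. So $R$ cannot change.

Now suppose that $L'$ ends in the siding of $v_0$. Every flag on $L'$ is next to $w$ on $L'$, and $w$ is followed by the track to $v_0$. So $L'$ contains exactly one flag, and before that flag it stays in the board and the ring. It uses each arc either entirely or not at all.

If it uses every arc, then it is valid. Indeed, it first enters the ring at some $s_a$, after a route of color $a$. On arriving at any vertex $s_t$ whose arc is unused, it must take that arc at once or never. On arriving at $x_t$ with arcs still unused, it cannot go to the flag and so must continue to $s_t$. This forces it around the ring to $x_a$, and then to $z_a$.

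So an invalid $L'$ misses the $W-1$ interior vertices of some arc, and
\[
\nv{L'}\le(\sigma+1)D+M+\omega-(W-1)+\Pi<M+\omega+\Pi-D.
\]
A right shift must then keep more than $M+(r-1)\omega+D$ vertices of $R$. By~\eqref{eq:number}, these include $v_2$ and the next vertex, so the new right ray follows $R$ to $v_1$. As $v_0$ belongs to $L'$, it must continue along the siding of $v_1$. Again $R$ cannot change. In both cases the bound on $\nv{L'}$ is at most $k$.
\qed
\end{proof}

\subsection{Simulation}

\begin{lemma}
\label{lem:simulation}
For each $\sigma\ge2$ there is a constant $C$ with the following property. Given a seesaw puzzle with $\sigma$ colors and width $D$, and an integer $k\ge CD$, we can construct a graph $G$ and two $k$-paths $P$ and $Q$, in time polynomial in $k$ and the size of the puzzle, such that:
\begin{enumerate}
\item $P$ reaches $Q$ if and only if the puzzle is solvable;
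\item if $P$ reaches $Q$ in $t$ steps, then the puzzle has a solution with at most $t$ moves;
\item $P$ and $Q$ share an edge, and no path in $G$ has more than $3k$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Construct $G$ as above. Let $P$ and $Q$ be parked paths for the valid positions that have exits $(0,1)$ and have the routes of the start and goal states. The third claim holds by construction.

By Lemmas~\ref{lem:creep} and~\ref{lem:deviate}, a shift from a valid position leads either to a valid position, or to a position in which only the side that has just shifted can change. Consecutive shifts on the same side can be merged into one. It follows that every position obtainable from that of $P$ is at most one shift away from a valid position, so its rays have at most $k$ vertices and Lemma~\ref{lem:rays} applies. It also follows that a shortest sequence of shifts between valid positions uses only valid positions.

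Fix two routes, with colors $a$ and $a'$. We claim that shifts through valid positions with these routes lead from exits $(0,1)$ to exits $(r-1,r)$ if and only if $(a,a')$ is not forbidden. The only flags that the two rays use before entering the spine are $z_a$ and $z'_{a'}$. If $(a,a')$ is not forbidden, then every gate has a track to some other flag. The two exits are never both gates, so Lemma~\ref{lem:creep} and its mirror image let us pass through the exits
\[
(0,1),\ (0,2),\ (1,2),\ (1,3),\ \dots,\ (r-2,r),\ (r-1,r).
\]
If $(a,a')$ is forbidden, then both flags of its gate are occupied, and no valid position has its left exit at this gate. Each shift changes the left exit by at most one, so the left exit cannot get from $0$ to $r-1$. This proves the claim.

Suppose that the puzzle is solvable. We carry out each left move by one shift at exits $(0,1)$, using Lemma~\ref{lem:deviate}. For each right move we travel to exits $(r-1,r)$, make one shift, and travel back. So $P$ reaches $Q$.

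Conversely, suppose that $P$ reaches $Q$ in $t$ steps. Then at most $t$ shifts through valid positions lead from the position of $P$ to that of $Q$. The left route changes only at exits $(0,1)$ and the right route only at exits $(r-1,r)$, and each change satisfies the inequality that defines a move. Group the changes of route into maximal runs on the same side. By transitivity, the net effect of each run satisfies that inequality as well. After the last run the routes form the goal state. After any other run the exits travel from one end of the spine to the other with the routes fixed, so by the claim their colors are an allowed pair. Hence each run amounts to at most one move of the puzzle.
\qed
\end{proof}

\subsection{Lower bounds}

\begin{theorem}
\label{thm:hardness}
There is a constant $\varepsilon>0$ such that, unless $\mathsf{FPT}=\mathsf{W[1]}$, the path reconfiguration decision problem for paths of length $k$ cannot be solved in time $\tow(\varepsilon k)\cdot n^{O(1)}$. This holds even for graphs of tree-depth at most $3k$.
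\end{theorem}

\begin{proof}
Deciding whether a graph $H$ has an independent set of size $c$ is $\mathsf{W[1]}$-hard with parameter $c$~\cite{DowFel}. We may assume that $H$ has at least one edge and at least $c$ vertices. Lemmas~\ref{lem:independent} and~\ref{lem:simulation}, with $\sigma=22^2$, transform $(H,c)$ in polynomial time into an equivalent instance of path reconfiguration with
\[
k\le C'(c+\log^*N),
\]
where $N=|V(H)|+|E(H)|+1$ and $C'$ is an absolute constant. The graph of this instance has no path with more than $3k$ vertices, so a depth-first search shows that its tree-depth is at most $3k$.

Let $\varepsilon=1/(4C')$. Then $\varepsilon k\le\frac12\max(c,\log^*N)$, and so
\[
\tow(\varepsilon k)\le\max\bigl(\tow(c),\ \tow(\log^*N-1)\bigr)\le\tow(c)+N.
\]
An algorithm with the stated running time would therefore solve the independent set problem in time $\tow(c)\cdot N^{O(1)}$, which would imply $\mathsf{FPT}=\mathsf{W[1]}$.
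\qed
\end{proof}

Thus, under the same assumption, a tower of linear height is also unavoidable in the algorithm of Demaine et al.\ for graphs of bounded tree-depth. The lower bound on the number of steps needs no assumption.

\begin{theorem}
\label{thm:long}
There is a constant $\varepsilon>0$ such that, for all sufficiently large $k$, some graph has two $k$-paths that share an edge and can be reconfigured into each other, but not in fewer than $\tow(\varepsilon k)$ steps.
\end{theorem}

\begin{proof}
Let $H$ be a matching with $\mu=\tow(\varepsilon k)$ edges, and let $c=1$. The puzzle of Lemma~\ref{lem:independent} is solvable, needs at least $\mu$ moves, and has width $O(1+\log^*\mu)=O(1+\varepsilon k)$. For small $\varepsilon$ and large $k$, Lemma~\ref{lem:simulation} turns it into the required instance with paths of length exactly $k$.
\qed
\end{proof}

The graphs in our construction are far from planar. We do not know whether the dependence on $k$ becomes elementary for planar graphs.

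\end{document}
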